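\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Ar}{\mathcal A_{\mathrm{F,R}}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\HD}{H_{\mathrm D}}
\newcommand{\LD}{L_{\mathrm D}}
\newcommand{\LF}{L_{\mathrm F}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
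\title{The Unruh effect without resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De Bi\`evre and Merkli that a
uniformly accelerated two-level detector, coupled to a scalar field,
thermalizes at the Unruh temperature. We show that every late-time limit point
of an observable commutes with both the incoming and the outgoing field, and
that only the scalars do so. No spectral deformation, positive commutator
estimate or cluster expansion is used. The convergence holds for every nonzero
coupling constant, and without the Fermi Golden Rule Condition.
\end{abstract}

\section{Introduction}

Unruh \cite{U} discovered that the Minkowski vacuum acts as a heat bath on a
uniformly accelerated detector. In units where $\hbar=c=k_{\mathrm B}=1$,
proper acceleration $a$ corresponds to inverse temperature $\beta=2\pi/a$. The
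structural reason, pointed out by Sewell \cite{Se}, is the theorem of Bisognano
and Wichmann \cite{BW}: on the wedge containing the detector's worldline, the
vacuum is a thermal state for the boosts. This is a statement about the free
field. It does not say that a detector which interacts with the field will
forget its initial state.

De Bi\`evre and Merkli \cite{DM} proved that it does. For a two-level detector
with Hamiltonian $\HD$, coupled to the field with strength $\lambda$ as in
\cite{UW}, they obtained
\begin{equation}\label{intro}
\lim_{t\to\infty}\Tr\varrho\,\alpha_t(B)
=\frac{\Tr \e^{-\beta\HD}B}{\Tr \e^{-\beta\HD}}+O(\lambda^2),
\end{equation}
together with convergence for observables involving the field. Here $\varrho$
is any initial density matrix of the joint system, $B$ is a detector observable
and $\alpha_t$ is the coupled evolution in proper time. They assume that
$\lambda\neq0$ is small and that a Fermi Golden Rule Condition holds. Our aim
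is a simpler proof. It turns out to need neither the smallness nor the golden
rule.

The idea is as follows. Let $\NN$ be the algebra of observables which commute
with both the incoming and the outgoing field. Because the autocorrelation of a
real vector is an even function of time, all weak limit points of
$\alpha_t(X)$ lie in $\NN$. The two asymptotic fields differ by the radiation
of the detector, which is a time integral of its monopole moment $G$. From this
we deduce that $G$ is the sum of an element of $\NN$ and an operator commuting
with $\NN$. Since $G$ has only two eigenvalues, one summand must be a scalar,
and this leads to $\NN=\C1$.

Formula (\ref{intro}) is an instance of return to equilibrium. The usual proofs
\cite{JP1,BFS,DJ,FM}, that of \cite{DM} included, control the embedded
eigenvalues of a Liouvillean by complex deformation or positive commutators,
and compute level shift operators; see \cite{DJP2} for a recent account. The
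most elementary earlier proof we know is that of De Roeck and Kupiainen
\cite{DK}. It builds a polymer expansion on the van Hove limit, and is written
for product initial states and observables of the small system. All these works
concern weak coupling. K\"onenberg, Merkli and Song \cite{KMS} allow any
coupling in the spin-boson model if the tunnelling term, here the detector's
gap, is small enough. Mixing at arbitrary coupling is among the problems listed
by M\o ller \cite{Mo}. We know of no earlier result for the present model that
covers all couplings and all gaps.

Several of our ingredients are old. Asymptotic fields are those of Yang and
Feldman \cite{YF}, and the formula for their difference is known in quantum
optics as the input-output relation \cite{GC}. Robinson \cite{Ro} approached
return to equilibrium through scattering theory, although we shall not need to
invert a M\o ller morphism. The Hilbert space fact behind our reversal of time
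goes back to Foguel \cite{Fo}. The invariant state is that of Araki \cite{Ar}
and of Derezi\'nski, Jak\v si\'c and Pillet \cite{DJP1}. Closest in spirit are
the non-perturbative mixing theorem of Jak\v si\'c and Pillet for classical
systems \cite{JP2} and Frigerio's commutant criterion for Markov semigroups
\cite{Fr}. Our contribution is the argument of Sections \ref{s:reduction} and
\ref{s:algebra}.

Section \ref{s:model} sets up the model and states the theorem, with two
necessary corrections to the formulation in \cite{DM}. Section \ref{s:proof}
reduces the theorem to $\NN=\C1$, which is proved in Section \ref{s:algebra}.
Section \ref{s:dynamics} contains the routine construction of the dynamics.
Apart from textbook operator theory, the only result used without proof is the
Bisognano--Wichmann theorem for the free field.

\section{The model and the result}\label{s:model}

The model is that of \cite{DM}, written in momentum space. We fix $a>0$ and put
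$\beta=2\pi/a$. Scalar products are antilinear in the first argument.

\subsection{The free field}

Let $m\geq0$ be the mass and $d\geq1$ the dimension of space, with $d\geq2$ if
$m=0$. For $k=(k_1,k_\perp)\in\R^d$ put $k_0=(k^2+m^2)^{1/2}$ and
$m_\perp=(k_\perp^2+m^2)^{1/2}$. The rapidity $\varkappa$ is defined by
$k_1=m_\perp\sinh\varkappa$, so that $k_0=m_\perp\cosh\varkappa$. Let
$\mathcal F$ be the symmetric Fock space over
$$
\mathfrak h=L^2(\R^d,\dd k/k_0)=L^2(\R^d,\dd\varkappa\,\dd k_\perp),
$$
with vacuum $\vac$ and number operator $N$. For $f\in\mathfrak h$ let
$\phi(f)=(a^\dagger(f)+a(f))/\sqrt2$ and $W(f)=\e^{\I\phi(f)}$. Then
\begin{equation}\label{ccr}
[\phi(f),\phi(f')]=\I\Im\langle f,f'\rangle,\qquad
W(f)W(f')=\e^{-\frac\I2\Im\langle f,f'\rangle}W(f+f').
\end{equation}
The Klein--Gordon field smeared with a real Schwartz function $j$ on spacetime
is $\phi(f)$, where
\begin{equation}\label{shell}
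f(k)=(2\pi)^{-d/2}\int\e^{\I k_0x^0-\I k\cdot x}j(x^0,x)\,\dd x^0\dd x .
\end{equation}
Let $\D$ be the real vector space of those $f$ which come from a $j$ supported
in the right wedge $x^1>|x^0|$. The algebra of this wedge is
$\Ar=\{W(f):f\in\D\}''$. By strong continuity it contains $W(f)$ for all
$f\in\overline\D$.

The detector follows the worldline $a^{-1}(\sinh at,\cosh at,0,\dots,0)$. The
boost which advances its proper time by $t$ preserves $\D$ and acts on
$\mathfrak h$ by
$$
f_t(\varkappa,k_\perp):=f(\varkappa-at,k_\perp)=(\e^{\I th}f)(\varkappa,k_\perp),
\qquad h=\I a\partial_\varkappa .
$$
We set $\LF=\dd\Gamma(h)$. Since $\LF$ generates translations,
$\ker\LF=\C\vac$.

\subsection{The free detector}

The detector has an orthonormal basis $|\pm\rangle$. Its Hamiltonian and its
monopole moment are
$$
\HD=E\,|+\rangle\langle+|,\quad E>0,\qquad
G=|+\rangle\langle-|+|-\rangle\langle+| .
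$$
Detector observables $B\in\mathcal B(\C^2)$ act on the first factor of
$\C^2\otimes\C^2$. Their free evolution is generated by
$\LD=\HD\otimes1-1\otimes\HD$, and the Gibbs state is given by the vector
$$
\Omega_{\mathrm D}=(1+\e^{-\beta E})^{-1/2}
\big(|--\rangle+\e^{-\beta E/2}|++\rangle\big).
$$

\subsection{The uncoupled field-detector system}

On $\HH=\C^2\otimes\C^2\otimes\mathcal F$ we put
$$
\A=\mathcal B(\C^2)\otimes1\otimes\Ar,\qquad L_0=\LD+\LF,\qquad
\Omega=\Omega_{\mathrm D}\otimes\vac ,
$$
omitting identity factors from now on. Conjugation by $\e^{\I tL_0}$ preserves
$\A$, and $L_0\Omega=0$.

\subsection{The coupled field-detector system}

Let $\rho\in C_0^\infty((-1/a,\infty)\times\R^{d-1})$ be real, with
$\int\rho=1$. The detector is coupled to the time-zero field smeared with
$\rho_a(x)=ax^1\rho(x^1-1/a,x_\perp)$. This field is $\phi(g)$, where $g\neq0$
is the Fourier transform of $\rho_a$. Mollifying in $x^0$ shows that
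$g\in\overline\D$. Moreover $g\in\dom(h)$, because
$\partial_\varkappa g=k_0\partial_{k_1}g$. The coupled dynamics is defined by
$$
L=L_0+\lambda I,\qquad I=G\phi(g),\qquad
\alpha_t(X)=\e^{\I tL}X\e^{-\I tL},\qquad\lambda\in\R .
$$
(In \cite{DM}, $L$ is called $\tilde L_\lambda$.) We write
$G^0(t)=\e^{\I t\LD}G\e^{-\I t\LD}$ and $I^0(t)=G^0(t)\phi(g_t)$ for the freely
evolved operators, and
$$
G(t)=\alpha_t(G),\qquad c_f(t)=\Im\langle f,g_t\rangle .
$$
The following standard facts are proved in Section \ref{s:dynamics}.

\begin{proposition}\label{p:dyn}
{\rm(i)} $L$ is essentially self-adjoint on $\dom(L_0)\cap\dom(I)$, and
$\Gamma_t:=\e^{\I tL}\e^{-\I tL_0}$ belongs to $\A$. Hence $\alpha_t(\A)=\A$.

{\rm(ii)} For every finite-particle vector $\chi$,
\begin{equation}\label{dyson}
\Gamma_t\chi=\sum_{n\geq0}(\I\lambda t)^n
\int_{0\leq s_1\leq\dots\leq s_n\leq1}I^0(ts_1)\cdots I^0(ts_n)\chi\,\dd^ns .
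\end{equation}

{\rm(iii)} For $f\in\mathfrak h$ one has, as self-adjoint operators,
\begin{equation}\label{yf}
\e^{\I tL}\phi(f_{-t})\e^{-\I tL}=\phi(f)+\lambda\int_0^tc_f(s)G(s)\,\dd s .
\end{equation}
\end{proposition}

\subsection{The result}

\begin{theorem}\label{t:main}
For every $\lambda\neq0$ there is a faithful normal state $\omega_\lambda$ on
$\A$ such that
\begin{equation}\label{rte}
\lim_{t\to\infty}\Tr\varrho\,\alpha_t(X)=\omega_\lambda(X)
\end{equation}
for all density matrices $\varrho$ on $\HH$ and all $X\in\A$. For
$B\in\mathcal B(\C^2)$ and $F\in\Ar$ one has, as $\lambda\to0$,
\begin{equation}\label{expansion}
\omega_\lambda(BF)=\frac{\Tr \e^{-\beta\HD}B}{\Tr \e^{-\beta\HD}}\,
\langle0|F\vac+\lambda\,\omega'(BF)+O(\lambda^2)\|B\|\|F\|,
\end{equation}
with $\omega'$ given by (\ref{first}) below. The term $\omega'(BF)$ vanishes if
$F$ commutes with $(-1)^N$, or if $B$ commutes with $\HD$. In particular
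(\ref{intro}) holds.
\end{theorem}

{\it Remarks.} 1) The state $\omega_\lambda$ is the coupled equilibrium state
of \cite{DM}. We thus recover Theorems 2.2 and 3.5 of that paper, without the
golden rule hypothesis and without a bound on $|\lambda|$ in (\ref{rte}).

2) The formula for $BF$ in \cite[Theorem 2.2]{DM} needs two corrections, both
made above. First, it is printed for $F$ in the field algebra of all of
Minkowski space, which is $\mathcal B(\mathcal F)$, although the dynamics and
the proof there concern $\A$. The restriction to the wedge cannot be dropped:
$(1-2\HD/E)(-1)^N$ commutes with $L$ and takes both values $\pm1$. Second, it
is printed without the term $\lambda\omega'(BF)$. By (\ref{expansion}) that
version holds exactly when $\omega'(BF)=0$. An example with $\omega'(BF)\neq0$
is given at the end of Section \ref{s:perturbation}.

3) Outside their theorems, De Bi\`evre and Merkli remark on an exponential rate
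of convergence and on detectors with more levels. Our argument gives no rate,
and it uses that $G$ has two eigenvalues.

\subsection{A substitute for the Fermi Golden Rule Condition}

The golden rule asks that the Fourier transform of $\langle g,g_t\rangle$ be
nonzero at the transition frequency of the detector. We only need a related
transform to have countably many zeros, and this is always the case.

\begin{lemma}\label{l:decay}
{\rm(i)} If $f,f'\in\D\cup\{g\}$, then
$|\langle f,f'_t\rangle|\leq C_{f,f'}\,\e^{-a|t|/4}$.

{\rm(ii)} There is a $p\in\D$ with $c_p(0)\neq0$. The set $\mathcal Z$ of real
zeros of $\hat c_p(\nu)=\int\e^{\I\nu s}c_p(s)\,\dd s$ is at most countable.
\end{lemma}

{\it Proof.} (i) Since $a|t|\leq|\varkappa|+|\varkappa-at|$, it suffices to
show that $\e^{|\varkappa|/4}f\in\mathfrak h$. From
$\e^{|\varkappa|}\leq2k_0/m_\perp$ we get
$$
\|\e^{|\varkappa|/4}f\|^2\leq\sqrt2\int(k_0m_\perp)^{-1/2}|f(k)|^2\,\dd k .
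$$
The weight is at most $1/m$ if $m>0$, and at most $|k_1k_2|^{-1/2}$ if
$d\geq2$. As $f$ is bounded and rapidly decreasing, the integral is finite.

(ii) In (\ref{shell}) take $j=\eta'(x^0)\rho_a(x)$, with $\eta$ a narrow even
mollifier. This gives $p=-\I k_0\hat\eta(k_0)g$ and
$c_p(0)=\int\hat\eta(k_0)|g|^2\,\dd k$, which is positive if $\eta$ is narrow
enough. So $\hat c_p$ is not identically zero, and by (i) it is analytic in a
strip around $\R$. \done

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Strategy}

The temperature enters through the following result.

\begin{theorem}[Bisognano--Wichmann \cite{BW}]\label{t:bw}
The vacuum is cyclic and separating for $\Ar$, and its modular operator is
$\e^{-\beta\LF}$.
\end{theorem}

The modular operator of $\Omega_{\mathrm D}$ is $\e^{-\beta\LD}$. Hence
$\Omega$ is cyclic and separating for $\A$, and there is an antiunitary
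involution $J$ such that
\begin{equation}\label{modular}
\e^{-\beta L_0/2}X\Omega=JX^*\Omega,\qquad
\e^{\beta L_0/2}X'\Omega=JX'^*\Omega\qquad(X\in\A,\ X'\in\A').
\end{equation}
We note two consequences. The one-particle component of $W(g)\vac$ is a nonzero
multiple of $g$, so $g\in\dom(\e^{-\beta h/2})$. Also, $\A$ is a factor.
Indeed, a central element $X$ is a field observable to which both identities
(\ref{modular}) apply. Thus $X\vac\in\ker\LF=\C\vac$, and $X$ is a scalar.

The proof has three steps.

(a) We construct a faithful invariant state $\omega_\lambda$ and expand it in
$\lambda$ (Section \ref{s:perturbation}).

(b) We show that the limit points of $\alpha_t(X)$ lie in the algebra $\NN$
(Section \ref{s:reduction}).

(c) We show that $\NN=\C1$ (Section \ref{s:algebra}).

\subsection{Perturbation theory}\label{s:perturbation}

The next proposition, including the identity (\ref{relative}) in its proof,
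belongs to the perturbation theory of KMS states \cite{Ar,DJP1}. We prove
directly the part we need.

\begin{proposition}\label{p:state}
For all $\lambda\in\R$ the vector $\Psi=\e^{-\beta L/2}\Omega$ exists and is
separating for $\A$. The state
$\omega_\lambda=\langle\Psi,\cdot\,\Psi\rangle/\|\Psi\|^2$ on $\A$ is invariant
under $\alpha_t$. As $\lambda\to0$,
\begin{equation}\label{psi}
\Psi=\Omega+\lambda\Psi'+O(\lambda^2)\ \mbox{ in norm},\qquad
\Psi'=-\int_0^{\beta/2}\e^{-sL_0}I\Omega\,\dd s .
\end{equation}
\end{proposition}

{\it Proof.} Let $S$ be the strip $0\leq\Im z\leq\beta/2$. We say that a
function on $\R$ {\it extends to $S$} if it has a weakly continuous extension
to $S$ which is analytic in the interior. By the spectral theorem, for
self-adjoint $A$ the function $\e^{\I tA}\chi$ extends to $S$ if and only if
$\chi\in\dom(\e^{-\beta A/2})$. The extension is then $\e^{\I zA}\chi$, which
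is bounded and norm continuous. In particular $g_t$ extends boundedly to $S$,
as does the matrix $G^0(t)$.

Take $\chi=\Omega$ in (\ref{dyson}), so that the left side is
$\e^{\I tL}\Omega$. By Wick's theorem,
$2^{n/2}\phi(g_{ts_1})\cdots\phi(g_{ts_n})\vac$ is the sum, over all partial
pairings of $\{1,\dots,n\}$, of
$$
\prod_{\text{pairs }i<j}\langle g,g_{t(s_j-s_i)}\rangle
\prod_{l\text{ unpaired}}a^\dagger(g_{ts_l})\vac .
$$
All $s_j-s_i$ and $s_l$ lie in $[0,1]$, so each term extends to $S$. There the
norm of the sum is at most
$$
C^n\sum_q\binom n{2q}(2q-1)!!\,\sqrt{(n-2q)!}\leq(2C)^n\sqrt{n!},
$$
because $(2q-1)!!\leq\sqrt{(2q)!}$. The simplex has volume $1/n!$, so the
$n$-th term of (\ref{dyson}) is bounded at $z\in S$ by
$(C'|\lambda z|)^n/\sqrt{n!}$. Thus $\e^{\I tL}\Omega$ extends to $S$. Setting
$z=\I\beta/2$ gives the existence of $\Psi$ and (\ref{psi}).

Now let $X\in\A$ and $X'\in\A'$. Since $\e^{\I tL}X\e^{-\I tL_0}
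=\alpha_t(X)\Gamma_t$ belongs to $\A$,
$$
\langle X'\Omega,\e^{\I tL}X\Omega\rangle
=\langle\e^{-\I tL}\Omega,X\e^{-\I tL_0}X'^*\Omega\rangle .
$$
The right side has the bounded extension
$\langle\e^{-\I\bar zL}\Omega,X\e^{-\I zL_0}X'^*\Omega\rangle$ to $S$. By
(\ref{modular}), its value at $t+\I\beta/2$ is
$\langle\e^{-\I tL}\Psi,X\e^{-\I tL_0}JX'\Omega\rangle$. It is therefore
bounded by $\max(1,\|\Psi\|)\|X\|\,\|X'\Omega\|$ on both edges of $S$, and so
on all of $S$ by the three lines theorem. As $\A'\Omega$ is dense,
$\e^{\I tL}X\Omega$ extends to $S$. At $z=\I\beta/2$ we find
\begin{equation}\label{relative}
\e^{-\beta L/2}X\Omega=JX^*\Psi .
\end{equation}
If $X^*\Psi=0$, then $X\Omega=0$ and $X=0$. So $\Psi$ is separating. Finally,
apply (\ref{relative}) to $\alpha_t(X)\Gamma_t$, which maps $\Omega$ to
$\e^{\I tL}X\Omega$:
$$
\|\alpha_t(X^*)\Psi\|=\|\Gamma_t^*\alpha_t(X^*)\Psi\|
=\|\e^{-\beta L/2}\e^{\I tL}X\Omega\|=\|X^*\Psi\| .
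$$
Hence $\omega_\lambda$ is invariant on the elements $XX^*$, which span $\A$.
\done

Since $\Psi'$ is a one-particle vector, $\|\Psi\|^2=1+O(\lambda^2)$. So
(\ref{psi}) gives (\ref{expansion}), with
\begin{equation}\label{first}
\omega'(X)=\langle\Psi',X\Omega\rangle+\langle\Omega,X\Psi'\rangle .
\end{equation}
If $F$ commutes with $(-1)^N$, then $\omega'(BF)=0$ by parity of the particle
number. The same conclusion holds for diagonal $B$, because the detector part
of $\Psi'$ lies in the span of $|+-\rangle$ and $|-+\rangle$. On the other
hand,
$$
\lim_{\epsilon\to0}\epsilon^{-1}\omega'\big(G\sin(\epsilon\phi(g))\big)
=2\Re\langle\Psi',I\Omega\rangle
=-2\int_0^{\beta/2}\|\e^{-sL_0/2}I\Omega\|^2\,\dd s<0,
$$
which is the example announced in Remark 2. It remains to prove (\ref{rte}).

\subsection{Reduction to an algebraic problem}\label{s:reduction}

Fix $\lambda\neq0$. For $f\in\D$ the function $c_f$ is integrable, by Lemma
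\ref{l:decay}. We may therefore define the outgoing and incoming fields
$$
\phi_\pm(f)=\phi(f)+\lambda K_\pm(f),\qquad
K_\pm(f)=\int_0^{\pm\infty}c_f(s)G(s)\,\dd s\in\A .
$$
They are self-adjoint on $\dom(\phi(f))$. By (\ref{yf}) and the inequality
$\|\e^{\I(A+K)}-\e^{\I A}\|\leq\|K\|$ for self-adjoint $A$ and $K$,
\begin{equation}\label{wpm}
W_\pm(f):=\e^{\I\phi_\pm(f)}=\lim_{t\to\pm\infty}\alpha_t(W(f_{-t}))
\quad\mbox{in norm}.
\end{equation}
Thus $W_\pm(f)\in\A$ and $\alpha_t(W_\pm(f))=W_\pm(f_t)$. Note also that
$W_\pm(rf)=\e^{\I r\phi_\pm(f)}$ for $r\in\R$. It follows that
$$
\NN=\{X\in\A:\ [X,W_+(f)]=[X,W_-(f)]=0\mbox{ for all }f\in\D\}
$$
is a von Neumann algebra, that it is invariant under $\alpha_t$, and that its
elements commute with the operators $\phi_\pm(f)$.

The invariant state lets us express commutators as correlation functions. The
formula $U_tX\Psi=\alpha_t(X)\Psi$ defines a strongly continuous unitary group
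on $\overline{\A\Psi}$. It preserves the closure $\mathcal R$ of
$\{X\Psi:X=X^*\in\A\}$, which is a real Hilbert space for
$(\xi,\eta)=\Re\langle\xi,\eta\rangle$. Let $Y=Y^*\in\A$, and let
$\psi=X'\Psi$ with $X'\in\A'$. For self-adjoint $X\in\A$ the number
$\langle\psi,\I[X,Y]\psi\rangle$ is real, and its modulus is at most
$2\|Y\psi\|\|X'\|\|X\Psi\|$. By the Riesz lemma there is a
$\xi=\xi_{Y,\psi}\in\mathcal R$ such that
\begin{equation}\label{riesz}
\langle\psi,\I[\alpha_t(X),Y]\psi\rangle=(\xi,U_tX\Psi)
\qquad(X=X^*\in\A,\ t\in\R).
\end{equation}
These vectors $\psi$ form a dense subspace of $\HH$, because $\Psi$ is
separating.

\begin{lemma}\label{l:limit}
For every $X\in\A$, all weak limit points of $\alpha_t(X)$ as $t\to+\infty$
belong to $\NN$.
\end{lemma}

{\it Proof.} Fix $f\in\D$ and a sign $\pm$. Let $Y$ be the real or the
imaginary part of $W_\pm(f)$. If $X=BW(f')$ with $B\in\mathcal B(\C^2)$ and
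$f'\in\D$, then (\ref{ccr}) and Lemma \ref{l:decay} give
$$
\|[\alpha_t(X),\alpha_t(W(f_{-t}))]\|
\leq\|B\|\,|\langle f',f_{-t}\rangle|\to0\qquad(|t|\to\infty).
$$
By (\ref{wpm}) for $f$ and $-f$, it follows that $[\alpha_t(X),Y]\to0$ as
$t\to\pm\infty$, the sign being the chosen one. These $X$ span a weakly dense
$*$-subalgebra of $\A$, whose self-adjoint part is strongly dense in that of
$\A$. So, with $\xi$ as in (\ref{riesz}),
$$
(\xi,U_t\eta)\to0\quad\mbox{as }t\to\pm\infty,\qquad
\mbox{for all }\eta\in\mathcal R .
$$

We now remove the dependence on the sign. The function $(\xi,U_t\xi)$ is even
in $t$, so it tends to zero in {\it both} directions. Hence
$(\xi,U_t\eta)\to0$ as $t\to+\infty$ for every $\eta$ in the closed real span
of the vectors $U_s\xi$. If $\eta\in\mathcal R$ is orthogonal to this span,
then $(\xi,U_t\eta)$ vanishes identically. So $(\xi,U_t\eta)\to0$ as
$t\to+\infty$ for all $\eta\in\mathcal R$. By (\ref{riesz}), polarization and
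density, $[\alpha_t(X),Y]\to0$ weakly as $t\to+\infty$, for all $X\in\A$ and
for either sign. \done

We show in Theorem \ref{t:trivial} that $\NN=\C1$. Every weak limit point of
$\alpha_t(X)$ is then a scalar, and this scalar is $\omega_\lambda(X)$ because
$\omega_\lambda$ is an invariant vector state. Closed balls of $\A$ are weakly
compact, so $\alpha_t(X)\to\omega_\lambda(X)1$ weakly. As $\alpha_t(X)$ is
bounded, we may take the trace against any $\varrho$. This proves (\ref{rte}),
and with it Theorem \ref{t:main}. \done

\section{Analysis of $\NN$}\label{s:algebra}

\subsection{Splitting the monopole moment}

Let $\G\subset\A$ be the von Neumann algebra generated by all the $G(t)$.

\begin{lemma}\label{l:generate}
The algebra $\G$ contains every detector observable, and $\NN\cap\G'=\C1$.
\end{lemma}

{\it Proof.} The operator $G$ preserves the core $\dom(L_0)\cap\dom(I)$ of $L$,
and $[L,G]=[\HD,G]$ there. Hence
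$G(t)-G=\int_0^t\alpha_s(\I[\HD,G])\,\dd s$, and so $[\HD,G]\in\G$. Since
$E\neq0$, the matrices $G$ and $[\HD,G]$ generate $\mathcal B(\C^2)$.

An element of $\NN\cap\G'$ commutes with $\phi_+(f)$ and with $K_+(f)\in\G$,
hence with $\phi(f)$ and $W(f)$, for all $f\in\D$. It also commutes with the
detector observables. It is thus central in the factor $\A$. \done

\begin{lemma}\label{l:split}
One has $G=G_0+G_1$ with self-adjoint $G_0\in\NN$ and $G_1\in\NN'$.
\end{lemma}

{\it Proof.} Take $p$ and $\mathcal Z$ from Lemma \ref{l:decay}. As
$\mathcal Z$ is at most countable, a diagonal argument gives a sequence $s_n$
along which $\e^{\I\nu s_n}$ converges for every $\nu\in\mathcal Z$. We may
assume that $t_n:=s_{n+1}-s_n\to+\infty$. Then $\e^{\I\nu t_n}\to1$ for all
$\nu\in\mathcal Z$. Let $G_0$ be a weak limit point of $G(t_n)$. It is
self-adjoint, and it lies in $\NN$ by Lemma \ref{l:limit}.

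Let $Y=Y^*\in\NN$. For each $t$, it commutes with $\phi_+(p_t)$ and
$\phi_-(p_t)$, and hence with their bounded difference
\begin{equation}\label{inout}
\lambda\int_\R c_p(s-t)G(s)\,\dd s .
\end{equation}
Let $\psi\in\A'\Psi$. By (\ref{riesz}) and the spectral theorem for $U_s$,
there is a finite complex measure $\mu$ with
$$
\langle\psi,[G(s),Y]\psi\rangle=\int\e^{\I\nu s}\,\dd\mu(\nu).
$$
Since $Y$ commutes with (\ref{inout}) and $\lambda\neq0$, we have
$\int\e^{\I\nu t}\hat c_p(\nu)\,\dd\mu(\nu)=0$ for all $t$. So the measure
$\hat c_p\mu$ vanishes, and $\mu$ is concentrated on $\mathcal Z$. Dominated
convergence now gives
$$
\langle\psi,[G_0,Y]\psi\rangle
=\lim_{n\to\infty}\int\e^{\I\nu t_n}\,\dd\mu(\nu)=\mu(\R)
=\langle\psi,[G,Y]\psi\rangle .
$$
Thus $G_1=G-G_0$ commutes with $Y$. \done

\subsection{Triviality of $\NN$}

\begin{theorem}\label{t:trivial}
If $\lambda\neq0$, then $\NN=\C1$.
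\end{theorem}

{\it Proof.} The centre of $\NN$ commutes with $G_0$ and $G_1$, hence with $G$.
Being invariant under $\alpha_t$, it commutes with $\G$. By Lemma
\ref{l:generate}, $\NN$ is a factor.

Consequently $PP'\neq0$ for any nonzero projections $P\in\NN$ and
$P'\in\NN'$. (The projection onto the closed span of $\NN P\HH$ is central, so
it equals $1$. If $P'P=0$, then $P'$ vanishes on this span.) Applying this to
spectral projections of $G_0$ and $G_1$ for small intervals, we get
$$
\spec G_0+\spec G_1\subset\spec G=\{-1,1\}.
$$
The sum of two subsets of $\R$ with at least two points each has at least three
points. So $G_0$ or $G_1$ is a scalar.

If $G_0$ is a scalar, then $\NN$ commutes with $G$, and by invariance with
$\G$. Lemma \ref{l:generate} then gives $\NN=\C1$.

It remains to exclude that $G_1$ is a scalar. In that case $G\in\NN$, so
$\G\subset\NN$. By Lemma \ref{l:generate}, every detector observable commutes
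with $\phi_+(f)$. It also commutes with $\phi(f)$, and hence with $K_+(f)$.
Therefore $K_+(f)$ is a field observable for every $f\in\D$. We show that the
bounded operator $K=K_+(p)$ would then be canonically conjugate to a multiple
of $\phi(g)$, which is impossible.

From the definition of $K_+$,
\begin{equation}\label{kt}
\alpha_t(K)=K_+(p_t)-\int_0^tc_p(s-t)G(s)\,\dd s .
\end{equation}
Choose unit vectors $u_\pm\in\C^2\otimes\C^2$ with $Gu_\pm=\pm u_\pm$. For
$r\in\R$ put $v_r=W(rg)\vac$ and $\chi_\pm=u_\pm\otimes v_r$. These vectors lie
in $\dom(L_0)\cap\dom(I)$, since $g\in\dom(h)$. The field observable
$K_+(p_t)$ has the same expectation in $\chi_+$ and $\chi_-$, so (\ref{kt})
gives
$$
\langle\chi_+,\alpha_t(K)\chi_+\rangle-\langle\chi_-,\alpha_t(K)\chi_-\rangle
=-2c_p(0)\,t+o(t).
$$
The derivative of $\langle\chi_\pm,\alpha_t(K)\chi_\pm\rangle$ at $t=0$ is
$-2\Im\langle L\chi_\pm,K\chi_\pm\rangle$. Here $\LD$ contributes zero, $\LF$
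contributes the same amount for both signs, and $\lambda I$ contributes
$\mp2\lambda\Im\langle\phi(g)v_r,Kv_r\rangle$. It follows that
$$
\frac{\dd}{\dd r}\langle v_r,Kv_r\rangle
=2\Im\langle\phi(g)v_r,Kv_r\rangle=\frac{c_p(0)}\lambda\neq0
\qquad\mbox{for all }r\in\R .
$$
This contradicts $|\langle v_r,Kv_r\rangle|\leq\|K\|$. \done

\section{Proof of Proposition \ref{p:dyn}}\label{s:dynamics}

(i) Put $b(t)=\int_0^tg_s\,\dd s\in\dom(h)$ and
$\vartheta(t)=-\frac{\lambda^2}2\int_0^t\Im\langle b(s),g_s\rangle\,\dd s$. By
(\ref{ccr}) and $G^2=1$, the operators
$$
V_t=\e^{\I\vartheta(t)}\,\e^{\I\lambda G\phi(b(t))}\,\e^{\I t\LF}
$$
form a strongly continuous unitary group. (On each eigenspace of $G$ this is
the familiar solution of the van Hove model.) The group preserves the span of
the vectors $u\otimes W(f)\vac$ with $f\in\dom(h)$. This span is dense and
contained in $\dom(L_0)\cap\dom(I)$, and on it the derivative of $V_t$ at $t=0$
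is $\I(\LF+\lambda I)$. A dense invariant subspace on which a unitary group is
differentiable is a core for its generator \cite[Theorem VIII.10]{RS}. As $\LD$
is bounded, $L$ is essentially self-adjoint. The Trotter formula
\cite[Theorem VIII.31]{RS} now exhibits $\Gamma_t$ as a strong limit of
products of unitaries $\e^{\I\lambda tI^0(s)/n}\in\A$. So $\Gamma_t\in\A$.

(ii) For a finite-particle vector $\chi\in\dom(L_0)$, differentiation gives
$$
\Gamma_t\chi=\chi+\I\lambda\int_0^t\Gamma_sI^0(s)\chi\,\dd s .
$$
Since $\|I^0(s)(N+1)^{-1/2}\|\leq\sqrt2\|g\|$, this extends to all
finite-particle vectors. We iterate it. Each factor $I^0(s)$ adds at most one
particle, so the $n$-th term and the $n$-th remainder are bounded by
$(C_\chi|\lambda t|)^n/\sqrt{n!}$. This proves (\ref{dyson}).

(iii) Let $\chi$ be a finite-particle vector and $\chi_t=\Gamma_t^*\chi$.
Taking adjoints in (\ref{dyson}) gives a series for $\chi_t$ with the same
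bounds. This series and its termwise derivative converge in the graph norm of
$N$, locally uniformly in $t$, and $\dot\chi_t=-\I\lambda I^0(t)\chi_t$. By
(\ref{ccr}), $\I[I^0(t),\phi(f)]=c_f(t)G^0(t)$ on $\dom(N)$. Hence
$$
\frac{\dd}{\dd t}\langle\chi_t,\phi(f)\chi_t\rangle
=\lambda c_f(t)\langle\chi_t,G^0(t)\chi_t\rangle
=\lambda c_f(t)\langle\chi,G(t)\chi\rangle .
$$
The left side of (\ref{yf}) is $\Gamma_t\phi(f)\Gamma_t^*$. Integrating and
polarizing, we see that the two sides of (\ref{yf}) agree on finite-particle
vectors. Both are self-adjoint, and these vectors form a core for the right
side. So the two operators are equal. \done

\end{document}
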